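\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{Steady Planar Euler Flows with Prescribed Energy, Circulations and Vorticity Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional ideal fluid conserves its kinetic energy, its boundary circulations and the distribution function of its vorticity. We prove that, in every smooth bounded planar domain and for every bounded vorticity of arbitrary sign, there is a steady flow for which all these quantities take the same values. Moreover, this flow is a strong limit of area-preserving deformations of the given vorticity, each of which has the given energy. Thus no initial datum is kinematically isolated from the steady flows, even in the strong topology. We also show that every nontrivial rearrangement class contains steady flows of Kelvin's minimax type at all intermediate energies.
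\end{abstract}
\end{frontmatter}

\section{Introduction}

The motion of an ideal fluid in a bounded planar domain $D$ is governed by the vorticity equation
\begin{equation}\label{euler}
\begin{cases}
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\\
\mathbf u=J\nabla\psi,\quad -\Delta\psi=\omega,
\end{cases}
\end{equation}
where $J(a,b)=(b,-a)$ and $\psi$ is constant on each component of $\partial D$. Bounded initial vorticity $\omega_0$ gives a unique global solution \cite{Y}. The first equation says that $\omega$ is carried by an area-preserving flow, so it stays in the class $\mathcal R(\omega_0)$ of functions with the same distribution as $\omega_0$. The energy $E$ and the circulations around the boundary components are also conserved. In a domain without symmetry no other conservation law is known.

It is an old question which values of these invariants are taken by steady flows. Kelvin \cite{K} described steady flows as maxima, minima or ``minimaxes'' of the energy for given vorticity, and expected infinitely many of them. Burton \cite{B1,B2} developed the theory of maximizers, minimizers and mountain passes on $\mathcal R(\omega_0)$; see also \cite{T}, and \cite{CWW} for recent results on maximizers. The work closest to ours is \cite{B3}, where uncountably many steady configurations of a vortex are obtained as saddle points. To our knowledge that theory concerns the Dirichlet problem with vorticity of one sign. We claim no novelty for the existence of steady flows of intermediate energy in that setting. When $\omega_0$ changes sign, positive and negative vorticity can cancel by mixing, and even the infimum of $E$ on $\mathcal R(\omega_0)$ need not be attained \cite{BM}.

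The question also arises in the study of long-time behavior. Dolce and Drivas \cite{DD} asked whether an initial datum can be \emph{kinematically isolated} from all steady solutions. The orbit of $\omega_0$ under area-preserving diffeomorphisms may contain no smooth steady flow \cite{GK}, although it contains one near certain stable flows in an annulus \cite{CS}. On the other hand, Shnirelman \cite{S} and Dolce and Drivas \cite{DD} showed that the \emph{weak} closure of the orbit always contains a steady flow of energy $E(\omega_0)$. Hence the conservation laws cannot exclude weak convergence to equilibrium. These flows are maximally mixed, and in general they do not have the distribution of $\omega_0$. As far as we know, it has remained open whether a general datum can be isolated from the steady flows in the strong topology, that is, whether the conservation laws can force a loss of enstrophy on the way to equilibrium.

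We show that they cannot. For any smooth bounded $D$, any $\omega_0\in L^\infty(D)$ and any circulations, we construct a steady flow in $\mathcal R(\omega_0)$ with energy $E(\omega_0)$. It lies in the strong closure of the part of the orbit on which $E=E(\omega_0)$.

Our approach resembles the construction of steady vortex-wave solutions by Cao and Wang \cite{CW}. They split the vorticity into a background and a concentrated part, each with its own prescribed distribution. The background is determined by maximizing an energy, the concentrated part sits at an equilibrium position, and its self-energy is accounted for separately. We use a similar splitting with a different concentrated part. Our background maximizes a dual energy in which the order of the values of $\omega_0$ across the streamlines is prescribed, and its energy depends continuously on that order. When $\omega_0$ changes sign, some of the vorticity may cancel out of the background. For a suitable family of orders, we prove that the cancelled part leaves behind a region of fluid at rest, which has exactly the right area and is open up to a null set. We put the missing vorticity into this region as small radial vortices of zero circulation. Their interaction with the background vanishes, and their self-energy is used to reach the prescribed energy exactly.

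Several tools are borrowed. Functionals of the decreasing rearrangement, and the formula for their derivative, come from the work of Temam and Mossino on the Grad--Mercier equation \cite{Te,MT}. The nondegeneracy estimate is the usual one for the obstacle problem \cite{C}. Superposing radial flows with disjoint supports is a well-known device. The exchange argument of Lemma \ref{order} is in the spirit of \cite{B2}, and Lemma \ref{dense} is a version of a known approximation result \cite{BG}. We include proofs of all of these.

In Section 2 we state the results. In Section 3 we solve the variational problem for the background and study its region of rest. Sections 4, 5 and 6 contain the proofs of the three theorems.

\section{Main Results}

\subsection{Notations}

Let $D\subset\mathbb R^2$ be a bounded connected open set with smooth boundary. Its outer boundary component is $\Gamma_0$ and the others are $\Gamma_1,\dots,\Gamma_N$, where $N\ge0$. We write $|S|$ for Lebesgue measure and $I_S$ for the characteristic function of $S$. After a dilation we may assume that $|D|=1$.

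For an integrable function $\phi$ on a set $S$, we denote by $\phi^*$ its nonincreasing rearrangement on $(0,|S|)$. The rearrangement class of $\omega_0$ is
\[
\mathcal R(\omega_0)=\{\omega\in L^\infty(D)\mid \omega^*=\omega_0^*\}.
\]
We use three standard facts (see \cite{LL,B1}):
\begin{gather}
\|\phi^*-\chi^*\|_{L^p}\le\|\phi-\chi\|_{L^p},\qquad 1\le p\le\infty,\label{contr}\\
\int_0^1\omega^*(1-a)\phi^*(a)\,da\le\int_D\omega\phi\,dx\le\int_0^1\omega^*(a)\phi^*(a)\,da,\label{HL}\\
\int_0^b\phi^*\,da=\max\Big\{\int_S\theta\phi\,dx\ \Big|\ 0\le\theta\le1,\ \int_S\theta\,dx=b\Big\}.\label{bath}
\end{gather}

Given an integrable function $\psi$ on $D$, put
\[
\mu(t)=|\{\psi>t\}|,\qquad P_t=\{x\in D\mid\psi(x)=t\},\qquad \Lambda_t=[\mu(t),\mu(t)+|P_t|].
\]
We call the level $t$ \emph{flat} if $|P_t|>0$. There are at most countably many flat levels, and the intervals $\Lambda_t$ have disjoint interiors. Set
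\[
D'=D\setminus\bigcup_{t\text{ flat}}P_t,\qquad \Lambda'=(0,1)\setminus\bigcup_{t\text{ flat}}\Lambda_t,\qquad A(x)=\mu(\psi(x)).
\]
We have $a\in\Lambda_{\psi^*(a)}$ for every $a$, so $\mu(\psi^*(a))=a$ on $\Lambda'$. Since $\psi$ and $\psi^*$ have the same distribution, $A$ carries Lebesgue measure on $D'$ to Lebesgue measure on $\Lambda'$, and $\psi=\psi^*\circ A$ a.e.\ on $D'$. If $\psi\in C(\overline D)$, then $\psi^*$ is continuous on $[0,1]$, because $D$ is connected, and $\Lambda_t=\{\psi^*=t\}$ for all $t\in\psi(\overline D)$.

\subsection{Steady flows in bounded domains}

Fix real numbers $\gamma_1,\dots,\gamma_N$. Define
\[
X=\{\phi\in H^1(D)\mid \phi=0\text{ on }\Gamma_0,\ \phi\text{ is constant on each }\Gamma_i\},\qquad
\ell(\phi)=\sum_{i=1}^N\gamma_i\,\phi|_{\Gamma_i}.
\]
The stream function of $\omega\in L^\infty(D)$ is the unique $\psi_\omega\in X$ such that
\begin{equation}\label{stream}
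\int_D\nabla\psi_\omega\cdot\nabla\phi\,dx=\int_D\omega\phi\,dx+\ell(\phi),\qquad\forall\phi\in X.
\end{equation}
The velocity $\mathbf u=J\nabla\psi_\omega$ is tangent to $\partial D$, has vorticity $\omega$, and has circulation $\gamma_i$ around $\Gamma_i$. The circulation around $\Gamma_0$ is determined by the $\gamma_i$ and $\int_D\omega\,dx$. For every $p<\infty$, the norm of $\psi_\omega$ in $W^{2,p}(D)$ is bounded in terms of $\|\omega\|_{L^\infty}$ and the $\gamma_i$. The kinetic energy is
\begin{equation}\label{dual}
E(\omega)=\frac12\int_D|\nabla\psi_\omega|^2dx=\max_{\phi\in X}\Big\{\int_D\omega\phi\,dx+\ell(\phi)-\frac12\int_D|\nabla\phi|^2dx\Big\}.
\end{equation}
By \eqref{stream} and the embedding $X\subset L^4(D)$,
\begin{equation}\label{expand}
E(\omega+h)=E(\omega)+\int_Dh\psi_\omega\,dx+Q(h),\qquad 0<Q(h)\le C\|h\|_{L^{4/3}}^2\quad(h\ne0),
\end{equation}
where $Q(h)=\frac12\|\nabla(\psi_{\omega+h}-\psi_\omega)\|_{L^2}^2$.

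The identity $(\mathbf u\cdot\nabla)\mathbf u=\frac12\nabla|\mathbf u|^2+\omega\nabla\psi_\omega$ leads to the following definition.

\begin{definition}
A function $\omega\in L^\infty(D)$ is \emph{steady} if $\omega\nabla\psi_\omega=\nabla B$ a.e.\ in $D$ for some Lipschitz function $B$.
\end{definition}

In this case $\mathbf u$ solves the stationary Euler equation with pressure $-B-\frac12|\mathbf u|^2$. Any $\omega$ of the form $F(\psi_\omega)$, with $F$ bounded and Borel, is steady. Indeed, by the chain rule one can take for $B$ a primitive of $F$ composed with $\psi_\omega$.

\subsection{Main results}

Let $\omega_0\in L^\infty(D)$, with no condition on its sign. Write $\mathcal R=\mathcal R(\omega_0)$ and
\[
E_{\min}=\inf_{\mathcal R}E,\qquad E_{\max}=\sup_{\mathcal R}E.
\]

\begin{theorem}\label{thm1}
Suppose that $\omega_0$ is not constant. Then $E_{\min}<E_{\max}$, and for every $e\in(E_{\min},E_{\max})$ there exists a steady $\omega\in\mathcal R$ with $E(\omega)=e$. Moreover, $\omega$ is a minimax in the following sense: for every $\varepsilon>0$ there are $\omega^\pm\in\mathcal R$ such that
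\begin{equation}\label{minimax}
|\{\omega^\pm\ne\omega\}|<\varepsilon,\qquad E(\omega^-)<e<E(\omega^+).
\end{equation}
\end{theorem}

In particular, every nontrivial rearrangement class contains a continuum of steady flows. In many cases there is a continuum at each energy.

\begin{theorem}\label{thm2}
Let $\omega_0$ and $e$ be as in Theorem \ref{thm1}. Assume that $D$ is simply connected, or that $\omega_0$ does not change sign. Then $\mathcal R$ contains continuum many steady flows of energy $e$. If $\omega_0$ does not change sign, they can be taken of the form $\omega=F(\psi_\omega)$, and $F$ can be taken continuous when in addition $\omega_0\in C(\overline D)$.
\end{theorem}

For an open set $W$, let $\mathscr D(W)$ be the group of time-one maps of smooth, time-dependent Hamiltonian flows with compact support in $W$. These maps preserve area. The last theorem answers the question of kinematic isolation.

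\begin{theorem}\label{thm3}
For every $\omega_0\in L^\infty(D)$ there exist a steady $\omega\in\mathcal R(\omega_0)$ and maps $\varphi_k\in\mathscr D(D)$ such that
\[
E(\omega_0\circ\varphi_k)=E(\omega_0)=E(\omega)\quad\text{for all }k,
\]
and $\omega_0\circ\varphi_k\to\omega$ strongly in $L^p(D)$ for every $p<\infty$.
\end{theorem}

\begin{remark}
Theorem \ref{thm3} does not say that the solution of \eqref{euler} converges. It says that transport of vorticity, together with conservation of energy and circulations, cannot exclude strong convergence to a steady flow. In a disc or an annulus the angular momentum is a further invariant, and we do not prescribe it.
\end{remark}

\section{Variational Problem}

For $g\in L^\infty(0,1)$ and $\phi\in X$, define
\[
\Phi_g(\phi)=\int_0^1g(a)\phi^*(a)\,da,\qquad
\mathcal F_g(\phi)=\Phi_g(\phi)+\ell(\phi)-\frac12\int_D|\nabla\phi|^2dx,
\]
and let $m(g)=\sup_X\mathcal F_g$. One should think of $g(a)$ as the vorticity assigned to the streamline above which the area is $a$. By \eqref{contr}, $\Phi_g$ is Lipschitz on $L^2(D)$. Hence $\mathcal F_g$ is weakly upper semicontinuous on $X$ and tends to $-\infty$ at infinity, so $m(g)$ is attained.

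We first recall the derivative of $\Phi_g$, which is due to Mossino and Temam \cite{MT}.

\begin{lemma}\label{deriv}
Let $\psi\in L^2(D)$ and $\phi\in L^\infty(D)$. As $\varepsilon\downarrow0$, the quotient $\varepsilon^{-1}(\Phi_g(\psi+\varepsilon\phi)-\Phi_g(\psi))$ converges to
\[
L(\phi)=\int_{D'}g(A)\phi\,dx+\sum_{t\text{ flat}}\int_{\Lambda_t}g(a)\,(\phi|_{P_t})^*(a-\mu(t))\,da.
\]
Moreover, $|L(\phi)-L(\chi)|\le\|g\|_{L^\infty}\|\phi-\chi\|_{L^1}$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{contr}. The quotient and $L(\phi)$ are both linear in $g$ and bounded by $\|g\|_{L^1}\|\phi\|_{L^\infty}$. So it is enough to treat $g=I_{(0,b)}$ with $0<b<1$, in which case $\Phi_g$ is given by \eqref{bath}.

Let $\theta$ be any optimizer in \eqref{bath} for $\psi$, and let $\theta_\varepsilon$ be an optimizer for $\psi+\varepsilon\phi$. The quotient lies between $\int_D\theta\phi\,dx$ and $\int_D\theta_\varepsilon\phi\,dx$. Every weak star limit point of $\theta_\varepsilon$ is an optimizer for $\psi$. Therefore the quotient tends to the maximum of $\int_D\theta\phi\,dx$ over all optimizers $\theta$ for $\psi$.

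Put $t=\psi^*(b)$. These optimizers are the admissible functions equal to $1$ on $\{\psi>t\}$ and to $0$ on $\{\psi<t\}$. By \eqref{bath} on $P_t$, the maximum equals
\[
\int_{\{\psi>t\}}\phi\,dx+\int_0^{b-\mu(t)}(\phi|_{P_t})^*\,da=L(\phi).\qedhere
\]
\end{proof}

\begin{proposition}\label{EL}
Let $\psi$ be a maximizer of $\mathcal F_g$. Then $\psi=\psi_\omega$ for some $\omega$ with $\|\omega\|_{L^\infty}\le\|g\|_{L^\infty}$, and the following hold.

\noindent(1) $\omega=g(A)$ a.e.\ in $D'$, and $\omega=0$ a.e.\ in $D\setminus D'$.

\noindent(2) If $t$ is flat and $\Lambda_t=[a_1,a_2]$, then
\begin{equation}\label{flat}
\int_{a_1}^{a_2}g\,da=0,\qquad \int_{a_1}^{b}g\,da\le0\quad\text{for all }b\in[a_1,a_2].
\end{equation}

\noindent(3) $\omega$ is steady and $E(\omega)=m(g)$.

\noindent(4) Let $\kappa>0$. If $g\le-\kappa$ on $(0,b)$, then $\omega\le-\kappa$ a.e.\ in $\{\psi>\psi^*(b)\}$. If $g\ge\kappa$ on $(b,b')$, then $\omega\ge\kappa$ a.e.\ in $\{\psi^*(b')<\psi<\psi^*(b)\}$.
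\end{proposition}

\begin{proof}
For $\phi\in X\cap L^\infty(D)$, maximality and Lemma \ref{deriv} give
\[
\int_D\nabla\psi\cdot\nabla\phi\,dx-\ell(\phi)\ge L(\phi)\ge-\|g\|_{L^\infty}\|\phi\|_{L^1}.
\]
The left side is linear in $\phi$. Applying the inequality to $\pm\phi$, we see that the left side equals $\int_D\omega\phi\,dx$ for some $\omega$ with $\|\omega\|_{L^\infty}\le\|g\|_{L^\infty}$. Since $X\cap L^\infty(D)$ is dense in $X$, we get $\psi=\psi_\omega$. By density in $L^1(D)$,
\begin{equation}\label{vi}
\int_D\omega\phi\,dx\ge L(\phi),\qquad\forall\phi\in L^\infty(D).
\end{equation}

On functions vanishing outside $D'$ the functional $L$ is linear, so \eqref{vi} gives $\omega=g(A)$ in $D'$. As $\psi\in W^{2,p}(D)$, its first and second derivatives vanish a.e.\ on each level set. Hence $\omega=0$ a.e.\ on each $P_t$. This proves (1).

To obtain (2), use \eqref{vi} with $\phi=I_S$, where $S\subset P_t$ and $|S|=b-a_1$, and then with $\phi=-I_{P_t}$.

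By (1) we have $\omega=F(\psi)$, where $F(t)=0$ for flat $t$ and $F(t)=g(\mu(t))$ otherwise. Thus $\omega$ is steady. By (1) and (2),
\[
\int_D\omega\psi\,dx=\int_{\Lambda'}g\psi^*\,da=\Phi_g(\psi).
\]
The maximum in \eqref{dual} is attained at $\psi$, so $E(\omega)=\mathcal F_g(\psi)=m(g)$. This proves (3).

If $t>\psi^*(b)$, then $\Lambda_t\subset[0,b]$. If $\psi^*(b')<t<\psi^*(b)$, then $\Lambda_t\subset[b,b']$. Under the respective hypotheses of (4), such a level cannot be flat, by \eqref{flat}. Now (4) follows from (1).
\end{proof}

We call a flat level $t$ \emph{mixed} if $g$ does not vanish a.e.\ on $\Lambda_t$. The values of $g$ on such an interval are missing from $\omega$. If there is no mixed level, then with $F$ as above
\begin{equation}\label{unmixed}
\omega=F(\psi)\ \text{a.e.\ in }D,\qquad g=F(\psi^*)\ \text{a.e.\ in }(0,1),
\end{equation}
and so $\omega$ has the same distribution as $g$. By \eqref{flat}, this is always the case when $g\ge0$.

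\begin{lemma}\label{cont}
Let $g_k$ be bounded in $L^\infty(0,1)$ and converge to $g$ in $L^2(0,1)$. Let $\psi_k$ maximize $\mathcal F_{g_k}$. Then $m(g_k)\to m(g)$, and a subsequence of $\psi_k$ converges in $C^1(\overline D)$ to a maximizer of $\mathcal F_g$.
\end{lemma}

\begin{proof}
By Proposition \ref{EL}, the $\psi_k$ are bounded in $W^{2,p}(D)$ for all $p<\infty$. So every subsequence has a further subsequence converging in $C^1(\overline D)$ to some $\psi$. Along it, for all $\phi\in X$,
\[
\mathcal F_g(\psi)=\lim\mathcal F_{g_k}(\psi_k)\ge\lim\mathcal F_{g_k}(\phi)=\mathcal F_g(\phi).
\]
Both assertions follow.
\end{proof}

We now choose the orders. Replacing $(\omega_0,\gamma_i)$ by $(-\omega_0,-\gamma_i)$ if necessary, we assume from now on that
\begin{equation}\label{mean}
\int_D\omega_0\,dx\ge0.
\end{equation}
Let $f=\omega_0^*$. For $s\in[0,1]$ define
\[
g_s=f\circ T_s,\qquad
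T_s(a)=\begin{cases}1-a/s,&0<a<s,\\ (a-s)/(1-s),&s<a<1.\end{cases}
\]
The map $T_s$ preserves Lebesgue measure, so $g_s$ has the same distribution as $\omega_0$. Since $f$ is bounded and monotone, $s\mapsto g_s$ is continuous in $L^2(0,1)$. We have $g_0(a)=f(a)$ and $g_1(a)=f(1-a)$. Therefore \eqref{HL} and \eqref{dual} give
\begin{equation}\label{ends}
m(g_0)\ge E_{\max},\qquad m(g_1)\le E_{\min}.
\end{equation}

For the rest of this section, suppose that $\omega_0$ changes sign and that $0<s<1$. Put $p_+=|\{\omega_0>0\}|$, $p_-=|\{\omega_0<0\}|$ and
\[
\alpha=sp_-,\qquad\beta_1=s(1-p_+),\qquad\beta_2=s+(1-s)p_+.
\]
Then $g_s<0$ on $(0,\alpha)$, $g_s=0$ on $(\alpha,\beta_1)$, $g_s>0$ on $(\beta_1,\beta_2)$, and $g_s\le0$ on $(\beta_2,1)$. The point of this order is that cancellation can never use up all the positive vorticity.

\begin{lemma}\label{one}
A maximizer of $\mathcal F_{g_s}$ has at most one mixed level. If $c$ is mixed and $\Lambda_c=[a_1,a_2]$, then
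\[
a_1<\alpha\le\beta_1<a_2<\beta_2.
\]
\end{lemma}

\begin{proof}
By \eqref{flat}, the primitive $b\mapsto\int_{a_1}^bg_s\,da$ is nonpositive on $[a_1,a_2]$ and vanishes at both ends. It is not identically zero. So on this interval a set where $g_s<0$ precedes a set where $g_s>0$, both of positive measure. This forces $a_1<\alpha$ and $a_2>\beta_1$. By \eqref{mean},
\[
\int_{a_1}^{\beta_2}g_s\,da\ge\int_D\omega_0^+\,dx-s\int_D\omega_0^-\,dx>0,
\]
so \eqref{flat} gives $a_2<\beta_2$. Finally, $\alpha$ is an interior point of $\Lambda_c$, and this can happen for only one level $c$.
\end{proof}

Given such a level, fix $\eta>0$ with $a_1+\eta<\alpha$ and $\beta_1<a_2-\eta<a_2+\eta<\beta_2$. The map $T_s$ sends $[0,a_1+\eta]$ to a compact subset of $(1-p_-,1]$, and it sends $[a_2-\eta,a_2+\eta]$ to a compact subset of $[0,p_+)$. Also $T_{s'}\to T_s$ uniformly as $s'\to s$. Since $f$ is monotone, there is $\kappa>0$ such that, for all $s'$ close to $s$,
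\begin{equation}\label{kappa}
g_{s'}\le-\kappa\ \text{ on }(0,a_1+\eta),\qquad g_{s'}\ge\kappa\ \text{ on }(a_2-\eta,a_2+\eta).
\end{equation}
We also put $2\delta=c-\psi^*(a_2+\eta)>0$, where $\psi$ is the maximizer.

\begin{lemma}\label{nondeg}
Let $v\in W^{2,p}(B_{2r}(x_0))$ with $p>2$. Assume that $\Delta v\ge\kappa$ a.e.\ in $\{v>0\}$ and that $v\le\kappa r^2/4$ in $B_{2r}(x_0)$. Then $v\le0$ in $B_r(x_0)$.
\end{lemma}

\begin{proof}
Suppose that $v(y)>0$ for some $y\in B_r(x_0)$. The function $v-\kappa|x-y|^2/4$ is subharmonic in $\{v>0\}\cap B_r(y)$, is nonpositive on the boundary of this set, and is positive at $y$. This contradicts the maximum principle.
\end{proof}

\begin{lemma}\label{open}
Let $\psi$ maximize $\mathcal F_{g_s}$ and let $c$ be a mixed level. Then almost every point of $P_c$ is an interior point of $P_c$.
\end{lemma}

\begin{proof}
We have $\psi^*(a_1+\eta)=\psi^*(a_2-\eta)=c$. By \eqref{kappa} and Proposition \ref{EL}(4),
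\[
\Delta\psi\ge\kappa\ \text{ a.e.\ in }\{\psi>c\},\qquad\Delta\psi\le-\kappa\ \text{ a.e.\ in }\{c-2\delta<\psi<c\}.
\]
Since $\nabla\psi\in W^{1,p}(D)$ with $p>2$, it is classically differentiable a.e., and its derivative is the weak one \cite[\S6.2]{EG}. Both $\nabla\psi$ and $\nabla^2\psi$ vanish a.e.\ on $P_c$. So for a.e.\ $x_0\in P_c$,
\[
\psi(x)-c=o(|x-x_0|^2)\qquad\text{as }x\to x_0.
\]
For small $r$, Lemma \ref{nondeg} applies in $B_{2r}(x_0)$ to both $\psi-c$ and $c-\psi$. Thus $\psi=c$ in $B_r(x_0)$.
\end{proof}

The next lemma shows that the region of rest is stable when $s$ varies.

\begin{lemma}\label{persist}
Let $s_k\to s$, let $\psi_k$ maximize $\mathcal F_{g_{s_k}}$, and suppose that $\psi_k\to\psi$ uniformly. Suppose that $\psi$ maximizes $\mathcal F_{g_s}$ and has a mixed level $c$, with interval $[a_1,a_2]$. Let $K$ be a compact subset of the interior of $\{\psi=c\}$. Then for large $k$ the function $\psi_k$ has a mixed level $c_k$, and $\psi_k=c_k$ on $K$. The interval $[b_k,b_k']$ of this level satisfies $b_k\to a_1$ and $b_k'\to a_2$.
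\end{lemma}

\begin{proof}
Put $t_k^+=\psi_k^*(a_1+\eta)$ and $t_k^-=\psi_k^*(a_2-\eta)$. By \eqref{contr}, $t_k^\pm\to c$ and $\psi_k^*(a_2+\eta)\to c-2\delta$. For large $k$, \eqref{kappa} and Proposition \ref{EL}(4) give
\[
\Delta\psi_k\ge\kappa\ \text{ a.e.\ in }\{\psi_k>t_k^+\},\qquad
\Delta\psi_k\le-\kappa\ \text{ a.e.\ in }\{c-\delta<\psi_k<t_k^-\}.
\]
On $\{\psi=c\}$ the functions $\psi_k-t_k^+$ and $t_k^--\psi_k$ tend to zero uniformly. Apply Lemma \ref{nondeg} to them, in discs of a fixed small radius centered at the points of $K$. For large $k$ we obtain
\begin{equation}\label{trap}
t_k^-\le\psi_k\le t_k^+\quad\text{on }K.
\end{equation}

Let $b_k=|\{\psi_k>t_k^+\}|$ and $b_k'=|\{\psi_k\ge t_k^-\}|$. Since \eqref{trap} holds for every compact subset of the interior of $\{\psi=c\}$, Lemma \ref{open} gives
\[
\liminf\,(b_k'-b_k)\ge|\{\psi=c\}|=a_2-a_1.
\]
On the other hand, uniform convergence gives
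\[
\liminf b_k\ge|\{\psi>c\}|=a_1,\qquad\limsup b_k'\le|\{\psi\ge c\}|=a_2.
\]
Hence $b_k\to a_1$ and $b_k'\to a_2$.

The interval of the level $t_k^+$ contains $[b_k,a_1+\eta]$, and the interval of $t_k^-$ contains $[a_2-\eta,b_k']$. For large $k$ these have positive length, so both levels are mixed by \eqref{kappa}. Lemma \ref{one} now gives $t_k^+=t_k^-$. Call this value $c_k$. The remaining assertion is \eqref{trap}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We need two more lemmas. The first one constructs the concentrated part of the vorticity.

\begin{lemma}\label{fill}
Let $\omega\in L^\infty(D)$ be steady, and suppose that $\psi_\omega$ is constant on an open set $U\subset D$ which contains a closed disc of radius $r_0$. Let $\theta\in L^\infty(0,1)$ be nonincreasing with $\int_0^1\theta\,da=0$, and let
\[
0<\sigma<\frac{\pi r_0^4}{96}\|\theta\|_{L^1}^2.
\]
Then there are continuum many $\zeta\in L^\infty(D)$, vanishing outside $U$, with the following properties.

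\noindent(1) $(\zeta|_U)^*(a)=\theta(a/|U|)$ for a.e.\ $a\in(0,|U|)$.

\noindent(2) $\psi_{\omega+\zeta}=\psi_\omega+\chi$, where $\chi\ge0$ and $\chi=0$ outside $U$.

\noindent(3) $\omega+\zeta$ is steady and $E(\omega+\zeta)=E(\omega)+\sigma$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1]$, cut $(0,1)$ into consecutive intervals of length $\lambda$, the last one possibly shorter. Let $\theta_\lambda$ be a rescaled copy of $\theta$ on each of them. Then $\theta_\lambda$ has the same distribution as $\theta$. Its primitive $\Theta_\lambda(a)=\int_0^a\theta_\lambda$ depends continuously on $\lambda$ and satisfies
\[
\Theta_\lambda(1)=0,\qquad0\le\Theta_\lambda(a)\le\|\theta\|_{L^\infty}\min\{a,\lambda\}.
\]
Therefore
\[
q(\lambda)=\frac\pi8\int_0^1\frac{\Theta_\lambda(a)^2}{a}\,da
\]
is positive, is continuous, and tends to $0$ as $\lambda\to0$. The function $\Theta_1$ is concave with maximum $\frac12\|\theta\|_{L^1}$. So $\int_0^1\Theta_1^2\,da\ge\frac1{12}\|\theta\|_{L^1}^2$, and hence $r_0^4q(1)>\sigma$.

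By the Vitali covering theorem, there are disjoint open discs $B_j=B_{r_j}(z_j)\subset U$, $j\ge0$, which cover $U$ up to a null set, with $B_0$ the given disc. There is more than one of them, because $\overline{B_0}\subset U$. Given $\lambda_j\in(0,1]$, define on $B_j$
\[
\zeta_j(x)=\theta_{\lambda_j}\Big(\frac{|x-z_j|^2}{r_j^2}\Big),\qquad
\chi_j(x)=\frac{r_j^2}{4}\int_{|x-z_j|^2/r_j^2}^1\frac{\Theta_{\lambda_j}(a)}{a}\,da,
\]
and extend both functions by zero. Then $\chi_j\ge0$, and $\chi_j$ and $\nabla\chi_j$ vanish on $\partial B_j$. A direct computation gives
\[
-\Delta\chi_j=\zeta_j\ \text{ in }\mathbb R^2,\qquad\frac12\int|\nabla\chi_j|^2dx=r_j^4q(\lambda_j).
\]
Put $\zeta=\sum_j\zeta_j$ and $\chi=\sum_j\chi_j$. The second series converges in $H^1_0(D)$, and $\int_D\nabla\chi\cdot\nabla\phi\,dx=\int_D\zeta\phi\,dx$ for all $\phi\in X$. This proves (2). Property (1) holds because $x\mapsto|x-z_j|^2/r_j^2$ carries normalized area on $B_j$ to Lebesgue measure on $(0,1)$.

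In $U$ we have $\nabla\psi_\omega=0$ and $\omega=0$. It follows that
\[
(\omega+\zeta)\nabla\psi_{\omega+\zeta}=\omega\nabla\psi_\omega+\sum_j\zeta_j\nabla\chi_j,\qquad
E(\omega+\zeta)=E(\omega)+\sum_jr_j^4q(\lambda_j).
\]
Each field $\zeta_j\nabla\chi_j$ is bounded and radial about $z_j$, so it is the gradient of a Lipschitz function that vanishes outside $B_j$. The Lipschitz constants are bounded uniformly in $j$. Hence $\omega+\zeta$ is steady.

It remains to choose the $\lambda_j$. For any sufficiently small $\sigma'>0$, we can choose a common value of $\lambda_j$ for $j\ge1$ such that $\sum_{j\ge1}r_j^4q(\lambda_j)=\sigma'$. We can then choose $\lambda_0$ such that $r_0^4q(\lambda_0)=\sigma-\sigma'$. This proves (3). Different values of $\sigma'$ give different functions $\zeta|_{B_0}$.
\end{proof}

We say that $\omega$ \emph{increases with} $\psi$ if
\[
\operatorname*{ess\,inf}_{\{\psi>t\}}\omega\ge\operatorname*{ess\,sup}_{\{\psi\le t\}}\omega\qquad\text{for all }t\in\mathbb R.
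\]
We say that $\omega$ \emph{decreases with} $\psi$ if $-\omega$ increases with $\psi$.

\begin{lemma}\label{order}
Let $\omega\in\mathcal R$ and $\psi=\psi_\omega$.

\noindent(1) If $\omega$ does not increase with $\psi$, then for every $\varepsilon>0$ there is $\omega'\in\mathcal R$ with $|\{\omega'\ne\omega\}|<\varepsilon$ and $E(\omega')>E(\omega)$. If $\omega$ does not decrease with $\psi$, the same holds with $E(\omega')<E(\omega)$.

\noindent(2) If $\omega$ decreases with $\psi$, then $E(\omega')>E(\omega)$ for every other $\omega'\in\mathcal R$.

\noindent(3) If $\omega$ increases or decreases with $\psi$, then $\omega$ is steady.
\end{lemma}

\begin{proof}
(1) Suppose that $\omega$ does not increase with $\psi$. Then there are $t\in\mathbb R$, $d>0$ and sets $S_1\subset\{\psi\ge t+d\}$, $S_2\subset\{\psi\le t\}$ of positive measure such that $\sup_{S_1}\omega+d\le\inf_{S_2}\omega$. Shrinking them, we may take $|S_1|=|S_2|=\nu$ with $\nu$ as small as we wish. Exchange the distributions of $\omega$ on $S_1$ and $S_2$, and call the result $\omega+h\in\mathcal R$. Then $\int_Dh\,dx=0$, $h\ge d$ on $S_1$, and $h\le0$ on $S_2$. Therefore
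\[
\int_Dh\psi\,dx=\int_Dh(\psi-t)\,dx\ge d^2\nu,
\]
and the energy increases by \eqref{expand}. If $\omega$ does not decrease with $\psi$, the analogous exchange gives $\int_Dh\psi\,dx\le-d^2\nu$. Since $Q(h)\le C\nu^{3/2}$, the energy decreases when $\nu$ is small.

(2) For every $t$, the function $\omega$ takes its smallest values on $\{\psi>t\}$. Thus $\int_{\{\psi>t\}}(\omega'-\omega)\,dx\ge0$. Integrating in $t$ and using $\int_D(\omega'-\omega)\,dx=0$, we get $\int_D(\omega'-\omega)\psi\,dx\ge0$. The claim follows from \eqref{expand}.

(3) Suppose that $\omega$ increases with $\psi$; the other case is the same. For $t<\max\psi$ let $F(t)$ be the essential infimum of $\omega$ on $\{\psi>t\}$. Then $F$ is monotone, and $F(t')\le\omega\le F(t'')$ a.e.\ in $\{t'<\psi\le t''\}$. Using rational $t'$ and $t''$, we find that $\omega=F(\psi)$ a.e.\ outside countably many level sets of $\psi$. On those level sets $\nabla\psi=0$ a.e. Hence $\omega\nabla\psi=F(\psi)\nabla\psi$, which is a gradient.
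\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $E$ were constant on $\mathcal R$. By Lemma \ref{order}(1), every element of $\mathcal R$ would decrease with its stream function. This contradicts Lemma \ref{order}(2), because $\mathcal R$ has more than one element. So $E_{\min}<E_{\max}$.

Fix $e\in(E_{\min},E_{\max})$. By Lemma \ref{cont}, the function $s\mapsto m(g_s)$ is continuous. By \eqref{ends}, the number
\[
s=\max\{s'\in[0,1]\mid m(g_{s'})\ge e\}
\]
lies in $(0,1)$. Moreover $m(g_s)=e$, and $m(g_{s'})<e$ for $s'>s$. Choose $s_k\in(s,1)$ with $s_k\to s$, and let $\psi_k=\psi_{\omega_k}$ maximize $\mathcal F_{g_{s_k}}$. After passing to a subsequence, $\psi_k$ converges in $C^1(\overline D)$ to a maximizer $\psi$ of $\mathcal F_{g_s}$.

\smallskip
\emph{Case 1: $\psi$ has no mixed level.} Let $\omega=-\Delta\psi$. By Proposition \ref{EL} and \eqref{unmixed}, $\omega$ is steady, belongs to $\mathcal R$, and has energy $e$.

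We claim that $\omega$ does not increase with $\psi$. Otherwise, by \eqref{unmixed}, $g_s$ would increase with $\psi^*$. Being a function of $\psi^*$, it would then be a.e.\ nonincreasing on $(0,1)$, and so equal to $g_0$. This would give $e=m(g_0)\ge E_{\max}$, which is false.

\smallskip
\emph{Case 2: $\psi$ has a mixed level $c$.} In this case $\omega_0$ changes sign. By Lemma \ref{open}, the interior of $\{\psi=c\}$ contains a closed disc, of radius $r_0$ say. Apply Lemma \ref{persist} with $K$ a slightly larger closed disc. For large $k$, the function $\psi_k$ has a mixed level $c_k$ with interval $[b_k,b_k']$, and the interior $U_k$ of $\{\psi_k=c_k\}$ contains the disc of radius $r_0$. By Lemma \ref{open} applied to $\psi_k$,
\[
|U_k|=|\{\psi_k=c_k\}|=b_k'-b_k.
\]

Let $\theta_k$ be the nonincreasing rearrangement of
\[
a\mapsto g_{s_k}\big(b_k+(b_k'-b_k)a\big),\qquad0<a<1.
\]
It has mean zero by \eqref{flat}. Since $b_k\to a_1$, \eqref{kappa} gives $\|\theta_k\|_{L^1}\ge\kappa\eta/2$ for large $k$. On the other hand,
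\[
\sigma_k=e-m(g_{s_k})
\]
is positive and tends to zero. So we can fix $k$ for which Lemma \ref{fill} applies to $\omega_k$, $U_k$, $\theta_k$ and $\sigma_k$. We obtain a steady function $\omega=\omega_k+\zeta$ with
\[
E(\omega)=m(g_{s_k})+\sigma_k=e.
\]

Let us check that $\omega\in\mathcal R$. By Lemma \ref{one}, $c_k$ is the only mixed level of $\psi_k$. So by Proposition \ref{EL}(1), outside $U_k$ the function $\omega=\omega_k$ has the distribution of $g_{s_k}$ on $(0,1)\setminus[b_k,b_k']$. In $U_k$ we have $\omega=\zeta$, which has the distribution of $g_{s_k}$ on $[b_k,b_k']$. Hence $\omega$ has the same distribution as $g_{s_k}$, and so as $\omega_0$.

In this case too, $\omega$ does not increase with $\psi_\omega$. Indeed, $\psi_\omega\ge c_k$ in $U_k$, and $\omega<0$ on a subset of $U_k$ of positive measure. For large $k$ we also have $a_2-\eta<b_k'<a_2+\eta$. By \eqref{kappa} and Proposition \ref{EL}(4), there is then a set of positive measure on which $\psi_\omega=\psi_k<c_k$ and $\omega\ge\kappa$.

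\smallskip
In both cases $E(\omega)>E_{\min}$, so by Lemma \ref{order}(2), $\omega$ does not decrease with $\psi_\omega$ either. Now \eqref{minimax} follows from Lemma \ref{order}(1).
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We keep the normalization \eqref{mean}. We first show that, in a simply connected domain, the concentrated part is always needed when $\omega_0$ changes sign.

\begin{lemma}\label{always}
Suppose that $N=0$, that $\omega_0$ changes sign, and that $0<s<1$. Then every maximizer of $\mathcal F_{g_s}$ has a mixed level.
\end{lemma}

\begin{proof}
Suppose that the maximizer $\psi=\psi_\omega$ has none. Then $\omega\in\mathcal R$, so $\int_D\omega\,dx\ge0$. Fix $b\in(0,\alpha)$ and let $t=\psi^*(b)$. The level $t$ is not flat, for otherwise it would be mixed. Thus $|\{\psi>t\}|=b$, and $\omega<0$ a.e.\ in this set by Proposition \ref{EL}(4). Use \eqref{stream} with the test function $(\psi-t)^+-(-t)^+\in H^1_0(D)$. We get
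\[
0\le\int_{\{\psi>t\}}|\nabla\psi|^2dx=\int_D\omega(\psi-t)^+dx-(-t)^+\int_D\omega\,dx<0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $D$ is simply connected and that $\omega_0$ changes sign. By Lemma \ref{always}, Case 2 occurs in the proof of Theorem \ref{thm1}. Lemma \ref{fill} then supplies continuum many choices of $\zeta$.

Now suppose that $\omega_0\ge0$, with $D$ arbitrary. For $\tau\in(0,1)$ and $s\in[0,1]$ define
\[
g_{\tau,s}(a)=\begin{cases}g_{1/2}(a/\tau),&0<a<\tau,\\ g_s\big((a-\tau)/(1-\tau)\big),&\tau<a<1.\end{cases}
\]
This function has the same distribution as $\omega_0$. It depends continuously on $s$ in $L^2(0,1)$, and it tends to $g_s$ as $\tau\to0$. By \eqref{ends} and Lemma \ref{cont}, for all small $\tau$ we have $m(g_{\tau,0})>e>m(g_{\tau,1})$. So there is $s(\tau)\in(0,1)$ with $m(g_{\tau,s(\tau)})=e$.

Write $g^\tau=g_{\tau,s(\tau)}$, and let $\psi_{\omega^\tau}$ maximize $\mathcal F_{g^\tau}$. There is no mixed level, since $g^\tau\ge0$. Thus $\omega^\tau$ is a steady element of $\mathcal R$ with energy $e$, and $\omega^\tau=F(\psi_{\omega^\tau})$.

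By \eqref{unmixed}, $\omega^\tau$ determines $g^\tau$. If $\omega^\tau=\omega^{\tau'}$ with $\tau<\tau'$, then comparing $g^\tau$ and $g^{\tau'}$ on $(0,\tau/2)$ gives
\[
g_1(b)=g_1(b\tau/\tau')\qquad\text{for a.e.\ }b\in(0,1).
\]
Since $g_1$ is monotone, iterating this identity shows that it is constant. This is excluded, so the $\omega^\tau$ are distinct.

Finally, suppose that $\omega_0\in C(\overline D)$. Then $f$ is continuous on $[0,1]$. So is $g^\tau$, because $g_{1/2}$ and $g_{s(\tau)}$ both begin and end with the value $f(1)$. For each flat level $t$, the function $g^\tau$ vanishes on the closed interval $\Lambda_t$. Hence $F(t)=g^\tau(\mu(t))$ on the whole range of the stream function. The one-sided limits of $\mu$ at $t$ are the endpoints of $\Lambda_t$, so $F$ is continuous.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

We first approximate rearrangements by smooth deformations; compare \cite{BG}.

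\begin{lemma}\label{dense}
Let $W\subset\mathbb R^2$ be bounded, open and connected. Let $v,v'\in L^\infty(W)$ have the same distribution. Then $v'$ belongs to the closure $\mathcal O$ of $\{v\circ\varphi\mid\varphi\in\mathscr D(W)\}$ in $L^2(W)$.
\end{lemma}

\begin{proof}
The set $\mathcal O$ is invariant under composition with any measure-preserving map that is a limit in measure of elements of $\mathscr D(W)$.

The half-turn of a rectangle $R\subset W$, extended by the identity, is such a limit. To see this, take the center of $R$ as the origin. Let $\rho$ be the gauge of a smooth, centrally symmetric convex body that nearly fills $R$. Consider the Hamiltonian $h(\rho^2)$, where $h$ is smooth, is constant near $0$, vanishes near $[1,\infty)$, and is affine and nonconstant on $[\varepsilon,1-\varepsilon]$. By homogeneity, all orbits in $\{\varepsilon<\rho^2<1-\varepsilon\}$ have the same period. By symmetry, after half a period each point $x$ of this set is sent to $-x$.

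The exchange of two adjacent equal squares by translations is a product of three half-turns. It follows that $\mathcal O$ is invariant under all permutations of any finite family of grid squares in $W$ that is connected through common edges.

Choose such families with mesh tending to zero and with union $W'$ satisfying $|W\setminus W'|\to0$. For instance, take all closed squares of a fine grid that meet a large connected compact subset of $W$. Let $w$ and $w'$ be the functions on $W'$ obtained by averaging $v$ and $v'$ over each square. Then $\|w-v\|_{L^2(W')}$ and $\|w'-v'\|_{L^2(W')}$ tend to zero. Sorting the squares, we find a permutation $T$ such that
\[
\|w\circ T-w'\|_{L^2(W')}=\|w^*-(w')^*\|_{L^2(0,|W'|)}.
\]
The right side tends to zero, by \eqref{contr} and because $v$ and $v'$ are bounded and have the same distribution on $W$. Hence $v\circ T\to v'$ in $L^2(W)$, and $v'\in\mathcal O$.
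\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $e=E(\omega_0)$. If $e$ equals $E_{\min}$ or $E_{\max}$, then $\omega_0$ is steady by parts (1) and (3) of Lemma \ref{order}. In this case we take $\omega=\omega_0$ and $\varphi_k=\mathrm{id}$.

Otherwise, let $\omega$ be given by Theorem \ref{thm1}, and fix $\varepsilon>0$. Choose $\omega^\pm$ as in \eqref{minimax}. They agree with $\omega$ outside a connected open set $W\subset D$ with $|W|<4\varepsilon$. Indeed, cover the two exceptional sets by an open set of measure less than $3\varepsilon$, and join its countably many components by thin neighborhoods of arcs.

The energy is continuous on $L^2(D)$. So Lemma \ref{dense}, applied in $W$, gives $\varphi^\pm\in\mathscr D(W)$ such that
\[
E(\omega\circ\varphi^-)<e<E(\omega\circ\varphi^+).
\]
Now apply Lemma \ref{dense} in $D$. We obtain $\varphi\in\mathscr D(D)$ such that $\tilde\omega=\omega_0\circ\varphi$ satisfies $\|\tilde\omega-\omega\|_{L^2}<\varepsilon$, and is so close to $\omega$ that
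\[
E(\tilde\omega\circ\varphi^-)<e<E(\tilde\omega\circ\varphi^+).
\]
Join $\varphi^-$ to $\varphi^+$ by a path $\varphi^t$ in $\mathscr D(W)$ through the identity. By continuity there is $t$ with $E(\tilde\omega\circ\varphi^t)=e$. Since $\varphi^t$ is the identity outside $W$,
\[
\|\omega_0\circ\varphi\circ\varphi^t-\omega\|_{L^2}\le\varepsilon+4\|\omega_0\|_{L^\infty}\sqrt\varepsilon.
\]
Letting $\varepsilon\to0$, we obtain the maps $\varphi_k$, with convergence in $L^2(D)$. All the functions involved are bounded by $\|\omega_0\|_{L^\infty}$, so the convergence holds in $L^p(D)$ for every $p<\infty$.
\end{proof}

\end{document}
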